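\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Short Proofs for Simultaneous Composition of\\Mechanisms with Admission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit welfare guarantees for bidders who learn to bid in several smooth mechanisms at once, without knowing which of them will admit their bids. Hoefer, Kesselheim, and Kodric proved two composition theorems for this setting, one for independent admission and one for everybody-or-nobody admission. We give short, self-contained proofs of both. They follow from a single inequality, which also improves the price of anarchy in the second theorem from order $1/\lambda^2$ to order $1/\lambda$, where $\lambda$ is the smoothness parameter. The original bound of order $1/\lambda^2$ remains valid when bidders see the availabilities before they bid. We recover this extension, with a smaller constant, from one telescoping sum. The correlation gap of submodular functions on product lattices, on which these results rest, is proved in a few lines.
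\end{abstract}

\section{Introduction}

Many markets consist of simple mechanisms that run side by side. A bidder has to split his demand among them, and he typically learns how to do so by repeated play. The smoothness framework of Syrgkanis and Tardos~\cite{ST13} explains why the result is often close to efficient. If every mechanism is smooth and valuations are XOS, then the whole market inherits the price of anarchy of its parts.

Hoefer, Kesselheim, and Kodric~\cite{HKK16} asked what remains of this guarantee when access to the mechanisms is random. A bidder could learn a separate bid vector for every set of mechanisms that might admit him, but there are exponentially many such sets. They showed that he may instead ignore availability and run a single no-regret algorithm. For weakly $(\lambda,\mu_1,\mu_2)$-smooth mechanisms, write
\[
\kappa=\mu_2+\max(1,\mu_1),
\]
so that $\kappa/\lambda$ is the usual bound on the price of anarchy. Their first theorem gives the bound $\gamma\kappa/\lambda$ when all availabilities are independent. Here $\gamma$ is the correlation gap of the valuations, which is at most $e/(e-1)$ for monotone lattice-submodular ones. Their second theorem gives $\frac{4e}{e-1}\cdot\kappa/\lambda^2$ for such valuations when each mechanism admits either everybody or nobody.

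The two theorems have separate proofs. The first invokes the composition and Bayesian extension theorems of~\cite{ST13}. The second compares true and simulated valuations through three technical lemmas. The bound on the correlation gap is obtained by an induction over the support of a distribution and the FKG inequality. In this paper, we show that none of these tools is needed.

\subsection{Our Contribution}

In Section~\ref{sec:independent} we prove the first theorem directly from the definitions. We use the deviation of~\cite{HKK16}, but analyze it against a \emph{fixed} matrix of opposing bids. The resulting inequality does not depend on how availabilities are correlated across bidders. Averaging it over the bids that are \emph{admitted} gives the first theorem. We bound the correlation gap by a differential inequality.

In Section~\ref{sec:everybody} we average the same inequality over the bids that are \emph{submitted}. This gives the second theorem with the stronger bound $\frac{e}{e-1}\cdot\kappa/\lambda$.

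Both theorems of~\cite{HKK16} extend to bidders who react to availabilities, and we cover these extensions too. For independent admission, where a bidder may react to his own availabilities, the proof is unchanged. For everybody-or-nobody admission, bids may depend on all availabilities in an arbitrary way, and we prove the bound $\frac{e}{e-1}\cdot(4-2\lambda)\kappa/\lambda^2$. As in~\cite{HKK16}, a deviating bidder competes in a random $\lambda/2$ fraction of the mechanisms and measures marginal values against a simulated outcome. The new idea is to simulate only the mechanisms in which he does \emph{not} compete. The real and the simulated part then fit together to an exact sample of the available set, and one telescoping sum replaces the three lemmas.

Finally, Section~\ref{sec:lower} settles a point about the hypotheses. The proof of the first theorem in~\cite{HKK16} uses an XOS representation of the valuations, although the statement does not mention one. We state this assumption, which lattice-submodular valuations satisfy, and show that the theorem is false without it. The other sections do not depend on this example.

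\subsection{Related Work}

The model and the theorems that we reprove are from~\cite{HKK16}; see also the thesis of Kodric~\cite{Kodric}. We are not aware of another proof. Smoothness was introduced for games by Roughgarden~\cite{Roughgarden15} and for mechanisms by Syrgkanis and Tardos~\cite{ST13}, and the area is surveyed in~\cite{RST17}. Two devices in Section~\ref{sec:independent} are standard in this literature. One is to replace a valuation by an additive function that supports it at the optimum. The other is to let a deviating bidder sample the types that he cannot see~\cite{CKS08,Roughgarden12,ST13}. That lattice-submodular valuations are XOS was shown in~\cite{ST13}.

For monotone submodular set functions, the bound $e/(e-1)$ on the correlation gap is due to Calinescu, Chekuri, P\'al, and Vondr\'ak~\cite{CCPV07}, and independently to Agrawal, Ding, Saberi, and Ye~\cite{ADSY10}, who named the notion. It was extended to products of chains in~\cite{Agrawal11} and to product lattices in~\cite{HKK16}. Our proof carries the differential inequality from the analysis of the continuous greedy algorithm~\cite{CCPV11} over to lattices. The target outcome in Section~\ref{sec:everybody} is sampled from conditional marginals of the optimum, as in~\cite{HKK16}. Fujii~\cite{Fujii25} uses the same kind of sampling for Bayesian games with submodular welfare.

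\section{Model and Preliminaries}
\label{sec:model}

We follow the model of~\cite{HKK16}, with $n$ bidders and $m$ mechanisms. Bids form an $n\times m$ matrix $b$ with rows $b_i$. Mechanism $j$ reads only column $j$. It gives bidder $i$ an outcome $f_{ij}(b)\in\calX_{ij}$ and charges him $p_{ij}(b)\ge0$. The vector $(f_{ij}(b))_i$ lies in a feasible set $\calX_j\subseteq\prod_i\calX_{ij}$. The bid $0$ always yields the losing outcome $\bot$ and no payment. Bidder $i$ has a bounded valuation $v_i\colon\prod_j\calX_{ij}\to\mathbb{R}_{\ge0}$ with $v_i(\bot,\dots,\bot)=0$. His utility is $u_i(b)=v_i(f_i(b))-p_i(b)$, where $f_i=(f_{ij})_j$ and $p_i=\sum_jp_{ij}$.

A random matrix $A\in\{0,1\}^{n\times m}$ records which mechanisms are available to whom. If the bidders \emph{submit} $s$, then the \emph{admitted} bids are $b=A\circ s$. This means $b_{ij}=s_{ij}$ if $A_{ij}=1$, and $b_{ij}=0$ otherwise. Let $x^*(A)$ maximize $\sum_iv_i(x_i)$ over all outcome matrices $x$ with feasible columns and with $x_{ij}=\bot$ whenever $A_{ij}=0$. Let $\OPT$ be its expected welfare.

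\paragraph{Oblivious Learning}
No-regret play leads to the following notion of equilibrium.

\begin{definition}
A joint distribution of $s$ and $A$ is an \emph{equilibrium} if $\E[u_i(A_i\circ s_i',b_{-i})]\le\E[u_i(b)]$ for every bidder $i$ and every fixed bid vector $s'_i$, where $b=A\circ s$. It is \emph{oblivious} if $s$ is independent of $A$.
\end{definition}

The \emph{ratio} of an equilibrium is $\OPT$ divided by its expected welfare. Oblivious equilibria are the availability-oblivious coarse-correlated equilibria of~\cite{HKK16}. Their worst ratio is the \emph{price of anarchy for oblivious learning}.

\paragraph{Smoothness}
A \emph{local valuation} is a bounded function $w_{ij}\colon\calX_{ij}\to\mathbb{R}_{\ge0}$ with $w_{ij}(\bot)=0$. Mechanism $j$ is \emph{weakly $(\lambda,\mu_1,\mu_2)$-smooth} if for all local valuations $(w_{ij})_i$ there are randomized bids $(d_{ij})_i$, the \emph{smoothness deviations}, such that
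\begin{equation}\label{eq:smooth}
\sum_i\E\big[w_{ij}(f_{ij}(d_{ij},b_{-i}))-p_{ij}(d_{ij},b_{-i})\big]\ \ge\ \lambda\sum_iw_{ij}(x_{ij})-C_j(b)
\end{equation}
for all $b$ and all $(x_{ij})_i\in\calX_j$. Here $C_j(b)=\sum_i(\mu_1p_{ij}(b)+\mu_2h_{ij}(b))$, and $h_{ij}(b)$ is the largest payment that the bid $b_{ij}$ can incur when the outcome of mechanism $j$ is the same as under $b$. Thus $C_j$ is non-negative, depends only on column $j$, and vanishes if that column is zero. If $w_{ij}\equiv0$ we take $d_{ij}=0$, which cannot decrease the left-hand side.

Throughout, all mechanisms are weakly $(\lambda,\mu_1,\mu_2)$-smooth with $0<\lambda\le1$.\footnote{The condition $\lambda\le1$ is automatic for a non-trivial mechanism. Apply \eqref{eq:smooth} with $b=0$ and only one non-zero local valuation.} If $\mu_2>0$ we assume, as in~\cite{HKK16,ST13}, that equilibria satisfy \emph{no overbidding}: $\E[\sum_jh_{ij}(b)]\le\E[v_i(f_i(b))]$ for all $i$.

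To bound the ratio of an equilibrium by $\kappa/\rho$, it suffices to find randomized bids $s_i'$, independent of $(s,A)$, with
\begin{equation}\label{eq:goal}
\sum_i\E[u_i(A_i\circ s_i',b_{-i})]\ \ge\ \rho\cdot\OPT-\sum_j\E[C_j(b)].
\end{equation}
Indeed, let $W$ be the expected welfare and $P$ the expected total payment. The left-hand side is at most $W-P$, and $P\le W$ because every bidder could bid zero. Hence $\rho\cdot\OPT\le W-P+\mu_1P+\mu_2W\le\kappa W$.

\paragraph{Valuation Functions}
We drop the bidder's index here. A valuation $v$ is \emph{XOS} if for every $x$ there are local valuations $w_j$ such that $\sum_jw_j(y_j)\le v(y)$ for all $y$, with equality at $y=x$.

Suppose each outcome set is a lattice with least element $\bot$. Then $v$ is \emph{lattice-submodular} if $v(x\vee y)+v(x\wedge y)\le v(x)+v(y)$ on the product lattice. Let $v$ be monotone and lattice-submodular, and write $v(x\mid y)=v(x\vee y)-v(y)$. This marginal value is non-negative, and it has \emph{diminishing returns}: it does not increase when $y$ is replaced by $y'\succeq y$. To see this, apply submodularity to $x\vee y$ and $y'$, whose meet is at least $y$.

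For $T\subseteq[m]$, let $x_T$ agree with $x$ on $T$ and be $\bot$ elsewhere. We identify $x_j$ with $x_{\{j\}}$ and write $x_{<j}$ for $x_{[j-1]}$. Telescoping gives $v(x\mid y)=\sum_jv(x_j\mid y\vee x_{<j})$, and therefore
\begin{equation}\label{eq:telescope}
v(y)\ \ge\ v(x)-v(x\mid y)\ =\ \sum_j\big[v(x_j\mid x_{<j})-v(x_j\mid y\vee x_{<j})\big].
\end{equation}
Every bracket is non-negative by diminishing returns. Replacing $y$ by $y_j$ in the $j$th bracket does not increase it and turns it into a local valuation. At $y=x$ these local valuations sum to $v(x)$, so $v$ is XOS.

\section{Composition with Independent Admission}
\label{sec:independent}

Admission is \emph{independent} if all entries of $A$ are independent.

\begin{definition}
A class of valuations has \emph{correlation gap} at most $\gamma$ if every $v$ in the class satisfies $\E[v(X)]\le\gamma\,\E[v(Y)]$ whenever $X$ is a random outcome vector and $Y$ has independent coordinates with the same marginals as $X$.\footnote{In~\cite{HKK16}, $X$ has finite support. This is equivalent. Apply that condition to the empirical distribution of $N$ independent samples of $X$. As $N\to\infty$, the coordinates of $Y$ come from distinct samples with probability tending to $1$.}
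\end{definition}

\begin{theorem}\label{thm:independent}
Let the valuations be XOS and belong to a class with correlation gap at most $\gamma$. Under independent admission, the price of anarchy for oblivious learning is at most $\gamma\kappa/\lambda$. The same bound holds for every equilibrium in which $b_{-i}$ is independent of $A_i$ for each $i$.
\end{theorem}

The last condition holds whenever each bidder's bid is a function of his own availabilities and of randomness, possibly shared, that is independent of $A$. It thus covers oblivious bidders, Bayesian bidders, and any mixture of the two. The proof in~\cite{HKK16} relies on this independence as well.

The next lemma has a short proof, given in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
Monotone lattice-submodular valuations have correlation gap at most $e/(e-1)$.
\end{lemma}

\begin{corollary}
For monotone lattice-submodular valuations, the bound in Theorem~\ref{thm:independent} is $\frac{e}{e-1}\cdot\kappa/\lambda$.
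\end{corollary}

\begin{proof}[of Theorem~\ref{thm:independent}]
Let $G$ be a copy of $A$ that is independent of everything else, and let $x=x^*(G)$. For each $i$, choose local valuations with $\sum_jw_{ij}(y_j)\le v_i(y)/\gamma$ for all $y$ and with equality at $y=x_i$. If $G_{ij}=0$, then $x_{ij}=\bot$, so we may take $w_{ij}\equiv0$. Let $d_{ij}$ be the corresponding smoothness deviations. In particular, $d_{ij}=0$ whenever $G_{ij}=0$.

Bidder $i$ draws the entries of $s_i'$ independently, taking $s'_{ij}$ from the distribution of $d_{ij}$ conditioned on $G_{ij}=1$. (If this event has probability zero, he bids $0$.) Since the entries of $A_i$ are independent, \emph{the admitted bid $A_i\circ s'_i$ has independent entries with the same marginals as $d_i$.}

Fix any bid matrix $\beta$. Against $\beta_{-i}$, the outcome and payment of bidder $i$ in mechanism $j$ depend only on his $j$th bid. So $A_i\circ s_i'$ and $d_i$ incur the same expected payment, and their outcome vectors are related as $Y$ and $X$ are in the definition of the correlation gap. Hence
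\begin{align*}
\E[u_i(A_i\circ s_i',\beta_{-i})]
&\ge\E\big[v_i(f_i(d_i,\beta_{-i}))/\gamma-p_i(d_i,\beta_{-i})\big]\\
&\ge\sum_j\E\big[w_{ij}(f_{ij}(d_{ij},\beta_{-i}))-p_{ij}(d_{ij},\beta_{-i})\big].
\end{align*}
Sum over $i$, condition on $G$, and apply \eqref{eq:smooth} with outcome $x$ to each mechanism whose column in $G$ is non-zero. In the other mechanisms, all $w_{ij}$ and $d_{ij}$ are zero. If $\pi_j$ denotes the probability that mechanism $j$ admits somebody, we obtain
\begin{equation}\label{eq:key}
\sum_i\E[u_i(A_i\circ s_i',\beta_{-i})]\ \ge\ \frac{\lambda}{\gamma}\cdot\OPT-\sum_j\pi_jC_j(\beta).
\end{equation}

Now average \eqref{eq:key} over $\beta$ distributed as the admitted bids $b$. Since $b_{-i}$ is independent of $A_i$, the $i$th term on the left becomes $\E[u_i(A_i\circ s_i',b_{-i})]$. With $\pi_j\le1$, this gives \eqref{eq:goal} for $\rho=\lambda/\gamma$. \qed
\end{proof}

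\section{Composition with Everybody-or-Nobody Admission}
\label{sec:everybody}

Now a random set $S\subseteq[m]$ contains each mechanism $j$ independently with probability $q_j$, and $A_{ij}=1$ exactly if $j\in S$.

\begin{theorem}\label{thm:everybody}
Let the valuations be XOS and belong to a class with correlation gap at most $\gamma$. Under everybody-or-nobody admission, the price of anarchy for oblivious learning is at most $\gamma\kappa/\lambda$. For monotone lattice-submodular valuations, it is at most $\frac{e}{e-1}\cdot\kappa/\lambda$.
\end{theorem}

\begin{proof}
The derivation of \eqref{eq:key} used only that each row of $A$ has independent entries. It therefore holds here, with $\pi_j=q_j$. If a bidder is admitted to a mechanism, he faces all bids submitted to it. If he is not, those bids do not affect him. So
\[
u_i(A_i\circ s_i',b_{-i})=u_i(A_i\circ s_i',s_{-i}).
\]
As $s$ is independent of $A$, we also have $\E[C_j(b)]=q_j\E[C_j(s)]$. Averaging \eqref{eq:key} over $\beta$ distributed as $s$ thus gives \eqref{eq:goal} for $\rho=\lambda/\gamma$. The second claim follows from Lemma~\ref{lem:gap}. \qed
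\end{proof}

If the other bidders see $S$, their bids in one mechanism can depend on the availability of another, and this averaging is no longer valid. The next theorem covers that case.

\begin{theorem}\label{thm:informed}
For monotone lattice-submodular valuations and everybody-or-nobody admission, every equilibrium, oblivious or not, has ratio at most $\frac{e}{e-1}\cdot(4-2\lambda)\kappa/\lambda^2$.
\end{theorem}

\begin{proof}
We first fix a target outcome $z$. Draw its columns independently, column $j$ from the distribution of column $j$ of $x^*(A)$ conditioned on $j\in S$. (If $q_j=0$, use the all-$\bot$ column.) Write $z_{i,T}$ for $(z_i)_T$. Then $z_{i,S}$ has independent coordinates with the same marginals as $x^*_i(A)$. By Lemma~\ref{lem:gap} and averaging, we can fix $z$, with feasible columns, such that
\[
\Phi:=\sum_i\E[v_i(z_{i,S})]\ \ge\ (1-1/e)\cdot\OPT.
\]

Let $\epsilon=\lambda/2$. Independently of everything else, put each $j$ into a set $I$ with probability $\epsilon$, into a set $B$ with probability $(1-\epsilon)q_j$, and into neither set otherwise. A deviating bidder will compete in $I$ and imagine that he holds his target on $B$. For the analysis, let
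\[
J=I\cap S\qquad\text{and}\qquad H=B\cup J.
\]
Then $H$ has the same distribution as $S$. For $T\subseteq[m]$ and $y\in\calX_{ij}$, define
\[
\Delta_{ij}(T,y)=v_i\big(z_{ij}\mid y\vee z_{i,T\cap[j-1]}\big),\qquad\Delta_{ij}(T)=\Delta_{ij}(T,\bot).
\]
The functions $w_{ij}(y)=\Delta_{ij}(B)-\Delta_{ij}(B,y)$ are local valuations, and $w_{ij}(z_{ij})=\Delta_{ij}(B)$. In the deviation $s_i'$, bidder $i$ submits his smoothness deviation for $(w_{kj})_k$ to each $j\in I$, and he bids $0$ elsewhere. Deviations are unilateral, so we may use the same $I$ and $B$ for all bidders. Let $y_{ij}$ and $p'_{ij}$ be the outcome and payment of bidder $i$ in mechanism $j$ when he deviates. He pays nothing outside $J$.

Condition on $s$, $S$, $I$, and $B$. For $j\in J$, inequality \eqref{eq:smooth} with outcome $z$ rearranges to
\begin{equation}\label{eq:loss}
\sum_i\E\big[\Delta_{ij}(B,y_{ij})+p'_{ij}\big]\ \le\ (1-\lambda)\sum_i\Delta_{ij}(B)+C_j(b).
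\end{equation}
Next apply \eqref{eq:telescope} with $x=z_{i,H}$ and keep only the brackets with $j\in J$. Since $B\subseteq H$, diminishing returns gives
\begin{equation}\label{eq:value}
v_i(y_i)\ \ge\ \sum_{j\in J}\big[\Delta_{ij}(H)-\Delta_{ij}(B,y_{ij})\big].
\end{equation}
Combining \eqref{eq:loss} and \eqref{eq:value} and removing the conditioning, we get
\begin{multline}\label{eq:combined}
\sum_i\E[u_i(A_i\circ s_i',b_{-i})]\\
\ge\ \sum_i\E\Big[\sum_{j\in J}\big(\Delta_{ij}(H)-(1-\lambda)\Delta_{ij}(B)\big)\Big]-\sum_j\E[C_j(b)].
\end{multline}

For $T\in\{H,B\}$, telescoping gives $v_i(z_{i,T})=\sum_{j\in T}\Delta_{ij}(T)$. The term $\Delta_{ij}(T)$ is determined by the random choices for mechanisms $1,\dots,j-1$. So it is independent of the events $j\in J$, $j\in H$, and $j\in B$, which have probabilities $\epsilon q_j$, $q_j$, and $(1-\epsilon)q_j$. It follows that
\begin{align*}
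\sum_i\E\Big[\sum_{j\in J}\Delta_{ij}(H)\Big]&=\epsilon\sum_i\E[v_i(z_{i,H})]=\epsilon\,\Phi,\\
\sum_i\E\Big[\sum_{j\in J}\Delta_{ij}(B)\Big]&=\frac{\epsilon}{1-\epsilon}\sum_i\E[v_i(z_{i,B})]\le\frac{\epsilon}{1-\epsilon}\,\Phi,
\end{align*}
where the last step uses $B\subseteq H$. The first sum on the right of \eqref{eq:combined} is therefore at least $\frac{\epsilon(\lambda-\epsilon)}{1-\epsilon}\Phi=\frac{\lambda^2}{4-2\lambda}\Phi$. This is \eqref{eq:goal} for $\rho=(1-1/e)\lambda^2/(4-2\lambda)$. \qed
\end{proof}

\section{A Lower Bound for Non-XOS Functions}
\label{sec:lower}

We turn to item bidding, where each outcome lattice has two elements. The single-item first-price auction is weakly $(1-1/e,1,0)$-smooth~\cite{ST13}, so our theorems yield the following.

\begin{corollary}
For simultaneous first-price auctions with monotone submodular valuations, the price of anarchy for oblivious learning is at most $(e/(e-1))^2<2.51$ under both kinds of admission.
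\end{corollary}

For everybody-or-nobody admission, the bound in~\cite{HKK16} is $4(e/(e-1))^3\approx15.8$. It is also shown there that XOS valuations alone do not guarantee a constant price of anarchy. Neither does a bounded correlation gap alone, so the XOS assumption in Theorem~\ref{thm:independent} cannot be removed. The proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
There is a class of monotone valuations with correlation gap at most $2e/(e-1)$ for which simultaneous weakly $(1/2,1,0)$-smooth mechanisms have unbounded price of anarchy. This holds even with two bidders who are always admitted.
\end{theorem}

\section{Conclusion}

For oblivious bidders, the two composition theorems of~\cite{HKK16} are two averages of the same inequality, and both lose only the correlation gap. An extra factor of order $1/\lambda$ enters our bounds only when bidders react to availabilities that they share. We leave open how much of this factor is necessary.

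\appendix

\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}

Take $Y$ independent of $X$. Obtain $Z$ from $Y$ by keeping each coordinate independently with probability $t$ and setting it to $\bot$ otherwise, and let $F(t)=\E[v(Z)]$. This expectation is affine in each of the $m$ probabilities of keeping a coordinate, so $F'(t)=\sum_j\E[v(Y_j\mid Z_{[m]\setminus\{j\}})]$. Both $X_j$ and $Y_j$ are independent of $Z_{[m]\setminus\{j\}}$, and they have the same distribution. Hence we may replace $Y_j$ by $X_j$. Diminishing returns, telescoping, and monotonicity then give
\[
F'(t)\ \ge\ \sum_j\E[v(X_j\mid Z\vee X_{<j})]\ =\ \E[v(X\mid Z)]\ \ge\ \E[v(X)]-F(t).
\]
So $e^t(F(t)-\E[v(X)])$ is non-decreasing. As $F(0)=0$, we get $\E[v(Y)]=F(1)\ge(1-1/e)\,\E[v(X)]$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Let $k\ge2$ and $N=k^4$. There are $k$ groups $M_1,\dots,M_k$ of $N$ items each, and every item is sold by a first-price auction. In one further mechanism, which has no payments, each of the two bidders names one of two colors or abstains. A bidder wins a prize if he names a color and the other bidder does not name the opposite one. All these mechanisms are weakly $(1/2,1,0)$-smooth. In an auction, the bidder with the larger value bids half of it, and in the last mechanism each bidder names a random color.

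Each bidder values his prize at $2N$, and bidder~2 values nothing else. For a set $R$ of items, bidder~1 has the additional value $g(R)+r(R)$, where
\[
g(R)=k\min_\ell|R\cap M_\ell|,\qquad r(R)=N\big(1-(1-1/N)^{|R|}\big)\le\min(|R|,N).
\]

We first bound the correlation gap. Let $X$ be a random set of items, and let $Y$ contain each item independently with the same probability as $X$. Put $a=\min_\ell\E|X\cap M_\ell|$ and $t=\min(\E|X|,N)$. Each $|Y\cap M_\ell|$ has standard deviation at most $\sqrt N$, so $\E[g(Y)]\ge k(a-k\sqrt N)=ka-N$. Also $\E[g(Y)]\ge0\ge ka-\E|X|$. Together, $\E[g(X)]\le ka\le\E[g(Y)]+t$. Moreover, $\E[r(X)]\le t$ and
\[
\E[r(Y)]=N\Big(1-\prod_j\big(1-\Prob[j\in X]/N\big)\Big)\ge N\big(1-e^{-t/N}\big)\ge(1-1/e)\,t.
\]
Thus $\E[(g+r)(X)]\le\E[g(Y)]+2t\le\frac{2e}{e-1}\,\E[(g+r)(Y)]$. The prize depends on a single coordinate, so adding it preserves this bound.

Now let both bidders name the same uniformly random color. Bidder~1 bids $0$ on all items, and bidder~2 bids $1$ on the items of a uniformly random group and $0$ on the rest. Their utilities are $2N$ and $N$. Any fixed deviation wins the prize with probability at most $1/2$, so bidder~2 cannot gain. For a deviation of bidder~1, let $n_\ell$ be the number of items in $M_\ell$ that he would win against a bid of~$1$. He always wins these items and pays at least $\sum_\ell n_\ell$ for them. When bidder~2 picks $M_\ell$, the value of $g$ is at most $kn_\ell$. So the expected value of $g$ is at most the payment, while the prize and $r$ contribute at most $N$ each. Hence bidder~1 cannot gain either. This equilibrium has welfare $4N$, whereas $\OPT\ge kN$. \qed

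\end{document}
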